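# Exclusive zero-coincidence points of cascaded quantum interferometers with any number of time delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-photon interferometer made of $n$ stages, each containing a time delay, an achromatic wave plate and a 50:50 beam splitter. Its coincidence probability is obtained in closed form for every $n$ and every joint spectral amplitude. We then find all plate settings for which the coincidences vanish only when all $n$ delays vanish. For the input $|1,1\rangle$ such settings exist if and only if $n\neq3$. This proves a conjecture of Yang, Xu and Giovannetti, who had decided the cases $n\le4$. For the input $|2002\rangle$ they exist for every $n$. No fixed setting keeps its contrast as $n$ grows, but switching the plates does. The averaged coincidence probability is then zero at the origin and is bounded below, at all other delay vectors, by a function that does not depend on $n$. A list of $O(n\log n)$ settings suffices for this, and $n/2$ settings are necessary.

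## I. INTRODUCTION

The Hong-Ou-Mandel (HOM) dip [1] is a null test for one time delay: a symmetric photon pair gives no coincidences exactly when the delay is zero. Cascading several beam splitters (BSs) makes the signal depend on several delays. Li *et al.* [2] formulated this multiparameter cascaded quantum interferometer as a product of BS matrices and worked out its interferograms for one, two and three delays. They noted that the expressions grow quickly, and that falling visibility may make four or more delays hard to observe. The two-delay device has recently been realized [3].

Yang, Xu and Giovannetti [4,5] asked whether achromatic wave plates can turn the cascade into a null test for all $n$ delays at once. They called the resulting dip an *exclusive zero-coincidence* (EZC) point. They gave solutions for $n=2$ and $n=4$, proved that none exists for $n=3$, and conjectured that solutions exist for all $n\ge4$, possibly with isolated exceptions [5]. The Fisher information of the device was later studied for $n\le4$ [6]. To our knowledge, no case with $n\ge5$ has been decided.

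In this paper we treat all $n$. We evaluate the coincidence probability of Ref. [2] explicitly (Result 1), and we solve the EZC problem completely (Result 2). We then construct an exclusive dip whose guaranteed width and contrast do not degrade with $n$ (Result 3).

Section II gives the general theory. Sections III, IV and V apply it to cascades with no plates, fixed plates and switched plates. Section VI discusses uses and limitations, and Section VII concludes. The Appendix reduces the number of settings.

## II. CASCADED INTERFEROMETER WITH $n$ DELAYS: GENERAL THEORY

The source emits one photon into each input port, with joint spectral amplitude (JSA) $f(\omega,\omega')$ normalized by $\iint|f|^2\,d\omega\,d\omega'=1$. Angle brackets denote averages with weight $|f|^2$. The JSA is called symmetric if $f(\omega,\omega')=f(\omega',\omega)$. Stage $j$ has delay $\tau_j$ and plate phase $\theta_j$, and acts as

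$$
M_j=H\begin{pmatrix}1&0\\0&e^{-i\phi_j}\end{pmatrix},\qquad H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad \phi_j=\omega\tau_j+\theta_j .
$$

As in Ref. [2], there are two scenarios. For the input $|1,1\rangle$ the total matrix is $M_n\cdots M_1$. For the input $|2002\rangle=(|2,0\rangle+|0,2\rangle)/\sqrt2$, one more BS is placed in front, and the total matrix is $M_n\cdots M_1H$. If the total matrix has rows $(A,B)$ and $(C,D)$, the coincidence probability is [2,5]

$$
R(\boldsymbol\tau)=\iint\big|f(\omega,\omega')A(\omega)D(\omega')+f(\omega',\omega)B(\omega)C(\omega')\big|^2d\omega\,d\omega' .\tag{1}
$$

By unitarity, $(C,D)$ equals $(-B^*,A^*)$ up to a phase. The amplitude in Eq. (1) is therefore, up to a phase,

$$
f(\omega,\omega')A(\omega)A^*(\omega')-f(\omega',\omega)B(\omega)B^*(\omega').\tag{2}
$$

We use the standard description of two-port optics by rotations [7]. Take first the input $|1,1\rangle$, and let $\mathbf r(\omega)$ be the Bloch vector of $(A^*,B^*)^T$. Thus $r_z=|A|^2-|B|^2$ and $r_+\equiv r_x+ir_y=2AB^*$. We expand the squared modulus of Eq. (2) and exchange $\omega\leftrightarrow\omega'$ in the term containing $|f(\omega',\omega)|^2$. This gives

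$$
2R=1+\langle r_z(\omega)r_z(\omega')\rangle-\iint f(\omega,\omega')f^*(\omega',\omega)\,r_+(\omega)r_+^*(\omega')\,d\omega\,d\omega' .\tag{3}
$$

The last integral is real, because the same exchange conjugates it.

On Bloch vectors, $\mathrm{diag}(1,e^{i\phi})$ is the rotation $Z(\phi)$ about $\mathbf e_z$, and $H$ is the rotation $h:(x,y,z)\mapsto(z,-y,x)$. Since $(A^*,B^*)^T=M_1^\dagger\cdots M_n^\dagger(1,0)^T$,

$$
\mathbf r(\omega)=Z(\phi_1)\,h\,Z(\phi_2)\,h\cdots Z(\phi_n)\,h\,\mathbf e_z .\tag{4}
$$

For the input $|2002\rangle$, one replaces $\mathbf r$ by $h\mathbf r$ in Eq. (3). For a symmetric JSA, both scenarios then take the form

$$
R=\tfrac14\big\langle|\mathbf r(\omega)-S_{\mathbf b}\,\mathbf r(\omega')|^2\big\rangle .\tag{5}
$$

Here $S_{\mathbf b}$ is the reflection in the plane normal to $\mathbf b$, with $\mathbf b=\mathbf e_z$ for $|1,1\rangle$ and $\mathbf b=\mathbf e_x$ for $|2002\rangle$.

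To evaluate Eq. (4), use the orthonormal basis $\mathbf e_0=\mathbf e_z$, $\mathbf e_{\pm1}=(\mathbf e_x\mp i\mathbf e_y)/\sqrt2$. In this basis $Z(\phi)\mathbf e_m=e^{im\phi}\mathbf e_m$, and

$$
h_{00}=0,\qquad h_{0,\pm1}=h_{\pm1,0}=\tfrac1{\sqrt2},\qquad h_{mm'}=-\tfrac12mm'\quad(mm'\ne0).
$$

Multiplying out gives a sum over words $\mathbf m\in\{-1,0,1\}^n$:

$$
\mathbf r(\omega)=\sum_{\mathbf m}w(\mathbf m)\,e^{i\mathbf m\cdot(\omega\boldsymbol\tau+\boldsymbol\theta)}\,\mathbf e_{m_1},\qquad w(\mathbf m)=\prod_{j=1}^n h_{m_jm_{j+1}},\quad m_{n+1}=0 .\tag{6}
$$

The words with $m_1=0$ sum to $r_z$, and those with $m_1=1$ sum to $r_+/\sqrt2$. The source enters through two functions,

$$
\chi(t,t')=\big\langle e^{i(\omega t-\omega't')}\big\rangle,\qquad \tilde\chi(t,t')=\iint f(\omega,\omega')f^*(\omega',\omega)\,e^{i(\omega t-\omega't')}d\omega\,d\omega' .
$$

Substituting Eq. (6) into Eq. (3) gives the following formula.

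**Result 1.** *Let $W_{\mathbf m\mathbf m'}=w(\mathbf m)w(\mathbf m')e^{i(\mathbf m-\mathbf m')\cdot\boldsymbol\theta}$. For the input $|1,1\rangle$, every $n$ and every JSA,*

$$
2R=1+\sum_{m_1=m_1'=0}W_{\mathbf m\mathbf m'}\,\chi(\mathbf m\cdot\boldsymbol\tau,\mathbf m'\cdot\boldsymbol\tau)-2\sum_{m_1=m_1'=1}W_{\mathbf m\mathbf m'}\,\tilde\chi(\mathbf m\cdot\boldsymbol\tau,\mathbf m'\cdot\boldsymbol\tau).\tag{7}
$$

*The input $|2002\rangle$ is the case of $n+1$ stages with the first delay and the first plate set to zero.*

## III. CASCADE WITHOUT WAVE PLATES: EXAMPLE 1

We first take the setting of Ref. [2]. Here $\boldsymbol\theta=0$, and the JSA is symmetric and factorizes in $\omega+\omega'$ and $\omega-\omega'$. Put $g_\pm(t)=\langle\cos[(\omega\pm\omega')t]\rangle$. We have $\tilde\chi=\chi$, $w(-\mathbf m)=w(\mathbf m)$ and

$$
\omega t-\omega't'=(\omega+\omega')\tfrac{t-t'}2+(\omega-\omega')\tfrac{t+t'}2 .
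$$

The real part of Eq. (7) is therefore

$$
2R=1+\sum_{m_1=m_1'}(-1)^{m_1}w(\mathbf m)w(\mathbf m')\;g_+\!\Big(\tfrac{(\mathbf m-\mathbf m')\cdot\boldsymbol\tau}2\Big)\,g_-\!\Big(\tfrac{(\mathbf m+\mathbf m')\cdot\boldsymbol\tau}2\Big).\tag{8}
$$

For $n=2$ this is the formula of Ref. [2],

$$
2R=1+\tfrac12g_-(\tau_1)g_+(\tau_2)+\tfrac12g_-(\tau_2)+\tfrac12g_+(\tau_2)-\tfrac14g_-(\tau_1+\tau_2)-\tfrac14g_-(\tau_1-\tau_2).
$$

The relation between the two inputs observed in Ref. [2] also follows for all $n$. At $\boldsymbol\theta=0$, Eq. (4) gives $\mathbf r(-\omega)=S_{\mathbf e_y}\mathbf r(\omega)$. Since $S_{\mathbf e_x}=-S_{\mathbf e_z}S_{\mathbf e_y}$,

$$
\mathbf r(\omega)\cdot S_{\mathbf e_x}\mathbf r(\omega')=-\,\mathbf r(\omega)\cdot S_{\mathbf e_z}\mathbf r(-\omega').
$$

By Eq. (5), changing the input to $|2002\rangle$ exchanges $g_+$ with $g_-$ and reverses the sign of the sum in Eq. (8).

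Now scan $\tau_n$ with the other delays chosen so that the $3^{n-1}$ sums $\sum_{j<n}m_j\tau_j$ are far apart on the scale of the coherence times. A term of Eq. (8) survives only where both $\mathbf m\cdot\boldsymbol\tau$ and $\mathbf m'\cdot\boldsymbol\tau$ are small. Since $m_n,m_n'\ne0$, this forces $\mathbf m'=\pm\mathbf m$. In the limit of large separations,

$$
2R\simeq1+\sum_{\mathbf m:\,m_n=1}2w(\mathbf m)^2\big[(-1)^{m_1}g_-(\mathbf m\cdot\boldsymbol\tau)+\delta_{m_1,0}\,g_+(\mathbf m\cdot\boldsymbol\tau)\big].\tag{9}
$$

There is one subinterferogram for each such word without adjacent zeros. Its visibility is $2w^2=2^{\nu}4^{1-n}$, where $\nu$ counts the indices $j<n$ with $m_jm_{j+1}=0$. The visibilities thus range from $4^{1-n}$ to $2^{1-n}$. For $n=3$ they are the values $1/16$, $1/8$ and $1/4$ found in Ref. [2]. In this regime even the strongest feature decays exponentially with $n$.

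## IV. CASCADE WITH FIXED WAVE PLATES: EXAMPLE 2

A plate setting $\boldsymbol\theta$ gives an EZC point if $R(\boldsymbol\tau)=0$ holds for $\boldsymbol\tau=0$ and for no other $\boldsymbol\tau\in\mathbb R^n$.

At $\boldsymbol\tau=0$ the entries $A$ and $B$ are constant. By Eq. (2), $R(0)=0$ then requires $|A|^2f(\omega,\omega')=|B|^2f(\omega',\omega)$. Taking norms gives $|A|=|B|$, so $f$ must be symmetric. We assume this from now on.

**The delay axes.** Define $F_0=1$, $F_j=F_{j-1}Z(\theta_j)h$ and $\mathbf a_j=F_{j-1}\mathbf e_z$ for $1\le j\le n+1$. Let $\mathcal R(\mathbf a,\alpha)$ be the rotation by $\alpha$ about $\mathbf a$. Since $F_{j-1}Z(\phi_j)h=\mathcal R(\mathbf a_j,\omega\tau_j)F_j$, Eq. (4) becomes

$$
\mathbf r(\omega)=\mathcal R(\mathbf a_1,\omega\tau_1)\cdots\mathcal R(\mathbf a_n,\omega\tau_n)\,\mathbf a_{n+1}.\tag{10}
$$

Put $\mathbf a_0=\mathbf e_x$. Then $F_{j-1}$ maps $\mathbf e_x,\mathbf e_y,\mathbf e_z$ to $\mathbf a_{j-1},\ \mathbf a_j\times\mathbf a_{j-1},\ \mathbf a_j$, respectively. Hence

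$$
\mathbf a_1=\mathbf e_z,\qquad \mathbf a_{j+1}=\cos\theta_j\,\mathbf a_{j-1}+\sin\theta_j\,\mathbf a_j\times\mathbf a_{j-1}.\tag{11}
$$

Plate settings are therefore in one-to-one correspondence with chains of unit vectors that start at $\mathbf e_z$ and in which consecutive vectors are orthogonal. We call a setting *closed* if $\mathbf a_{n+1}\cdot\mathbf b=0$. Below, "parallel" includes antiparallel.

**The zeros of $R$.** If $R=0$, then Eq. (5) gives $\mathbf r(\omega)=S_{\mathbf b}\mathbf r(\omega')$ on a set of positive area. Both sides are real analytic, so the equality holds for all real $\omega$ and $\omega'$. Thus $\mathbf r$ is constant, it equals $\mathbf r(0)=\mathbf a_{n+1}$, and it is fixed by $S_{\mathbf b}$. The converse is immediate, so

$$
R(\boldsymbol\tau)=0\iff\text{the setting is closed and }\mathbf r(\omega)\text{ does not depend on }\omega .\tag{12}
$$

To decide when $\mathbf r$ is constant, we adapt the leading-coefficient argument used to factor lattice filters and quantum signal processing sequences [8,9].

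**Lemma.** *Let $l\ge1$ and $t_1,\dots,t_l\ne0$. If no two consecutive unit vectors in the list $\mathbf u_1,\dots,\mathbf u_l,\mathbf v$ are parallel, then $\mathcal R(\mathbf u_1,\omega t_1)\cdots\mathcal R(\mathbf u_l,\omega t_l)\mathbf v$ is not constant in $\omega$.*

*Proof.* After reversing some of the $\mathbf u_j$, we may assume that all $t_j>0$. Let $\mathbf c_j$ be the image of $\mathbf e_{+1}$ under a rotation that takes $\mathbf e_z$ to $\mathbf u_j$. Then

$$
\mathcal R(\mathbf u_j,\alpha)=e^{i\alpha}\mathbf c_j\mathbf c_j^\dagger+\mathbf u_j\mathbf u_j^T+e^{-i\alpha}\mathbf c_j^*\mathbf c_j^T .
$$

In the expanded product, the exponent $i\omega(t_1+\dots+t_l)$ occurs exactly once. Its coefficient is $\mathbf c_1(\mathbf c_1^\dagger\mathbf c_2)\cdots(\mathbf c_{l-1}^\dagger\mathbf c_l)(\mathbf c_l^\dagger\mathbf v)$. Evaluating each overlap in a frame where the first axis is $\mathbf e_z$ gives

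$$
|\mathbf c_j^\dagger\mathbf c_{j+1}|=\tfrac12(1+\mathbf u_j\cdot\mathbf u_{j+1}),\qquad |\mathbf c_l^\dagger\mathbf v|^2=\tfrac12\big[1-(\mathbf u_l\cdot\mathbf v)^2\big].
$$

None of these vanishes. Distinct exponentials are linearly independent, so the product is not constant. ∎

Suppose that $\mathbf a_1,\dots,\mathbf a_{n+1}$ are pairwise nonparallel and $\boldsymbol\tau\ne0$. Delete the factors with $\tau_j=0$ from Eq. (10). The Lemma applies to what remains, so $R(\boldsymbol\tau)>0$.

Suppose instead that $\mathbf a_i=\pm\mathbf a_j$ with $i<j$. If $j\le n$, take $\tau_i=t$, $\tau_j=\mp t$ and all other delays zero. The two rotations then cancel. If $j=n+1$, take $\tau_i=t$ alone, and the rotation fixes $\mathbf a_{n+1}$. In either case a closed setting has a whole line of zeros.

A setting therefore gives an EZC point exactly when it is closed and its $n+1$ axes are pairwise nonparallel.

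**The input $|1,1\rangle$.** Here $\mathbf b=\mathbf a_1$. We need a cycle of $N=n+1$ distinct lines through the origin of $\mathbb R^3$, each orthogonal to the next. For $n=1$ every setting works, and this is the HOM dip.

For $n=3$, both $\mathbf a_2$ and $\mathbf a_4$ must be orthogonal to the nonparallel vectors $\mathbf a_1$ and $\mathbf a_3$. They are then parallel to each other. This explains the exception found in Ref. [5].

For the other cases, give all plates the same phase $\theta$. Then $\mathbf a_j=G^{j-1}\mathbf e_z$ with $G=Z(\theta)h$. The trace of $G$ is $-\cos\theta$, so its rotation angle $\beta$ satisfies

$$
\cos\theta=-1-2\cos\beta .\tag{13}
$$

Any $\beta\in(\pi/2,\pi)$ can be realized. Let $c$ be the component of $\mathbf e_z$ along the axis of $G$. The relation $0=\mathbf a_1\cdot\mathbf a_2=c^2+(1-c^2)\cos\beta$ shows that $0<c^2<1$. All the $\mathbf a_j$ have this same component, so no two are opposite. Two of them coincide only if $(i-j)\beta\in2\pi\mathbb Z$.

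Choose $\beta=2\pi k/N$, with $k$ coprime to $N$ and $N/4<k<N/2$. Then $\mathbf a_1,\dots,\mathbf a_N$ are pairwise nonparallel. Also $G\mathbf a_N=\mathbf a_1$, so $\mathbf a_N\perp\mathbf a_1$ and the setting is closed. Suitable values are

$$
k=\begin{cases}(N-1)/2,&N\ge3\text{ odd},\\ N/2-1,&N\ge8,\ N\equiv0\pmod 4,\\ N/2-2,&N\ge10,\ N\equiv2\pmod 4.\end{cases}\tag{14}
$$

In the last two cases $k$ is odd and $\gcd(k,N)$ divides 4, so $k$ is coprime to $N$. For odd $N$ these lines form Lovász's umbrella [10].

Only $n=5$ remains. Take the axes along

$$
(0,0,1),\quad(1,0,0),\quad(0,1,1),\quad(1,1,-1),\quad(1,0,1),\quad(0,1,0).
$$

These are pairwise nonparallel, and cyclic neighbors are orthogonal. By Eq. (11), the plates are

$$
\boldsymbol\theta=\Big(0,\ -\tfrac\pi4,\ \arccos\tfrac1{\sqrt3},\ \tfrac\pi3,\ \arccos\tfrac1{\sqrt3}\Big).\tag{15}
$$

**The input $|2002\rangle$.** Here $\mathbf b=\mathbf e_x$. Changing $\theta_1$ rotates all axes rigidly about $\mathbf e_z$. *Any choice of $\theta_2,\dots,\theta_n$ can therefore be closed by adjusting $\theta_1$*, and this does not change the angles between axes.

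Take $\theta_2=\dots=\theta_n=\pi/3$, so that $\cos\beta=-3/4$. By Niven's theorem [11], the cosine of a rational multiple of $\pi$ is rational only if it is $0$, $\pm\frac12$ or $\pm1$. Hence $\beta/\pi$ is irrational, and no two axes are parallel. We have proved the following.

**Result 2.** *For any normalized JSA and either input, a plate setting gives an EZC point if and only if the JSA is symmetric, the setting is closed, and $\mathbf a_1,\dots,\mathbf a_{n+1}$ are pairwise nonparallel. For a symmetric JSA:*

*(i) With the input $|1,1\rangle$, such a setting exists if and only if $n\ne3$. Identical plates suffice for $n\ne3,5$, and Eq. (15) solves $n=5$.*

*(ii) With the input $|2002\rangle$, such a setting exists for every $n$.*

For even $n$, the common plate phase is given by $\cos\theta=2\cos[\pi/(n+1)]-1$. At $n=2$ this is the quarter-wave plate of Ref. [4]. At $n=4$ it belongs to the family $\cos\theta_3=\cot\theta_2\cot\theta_4$ of Ref. [5]. The criterion also shows that a few members of that family must be excluded. For instance, $\theta_2=\theta_3=\pi/2$ gives $\mathbf a_4=\mathbf a_1$, so $R$ vanishes whenever $\tau_4=-\tau_1$ and $\tau_2=\tau_3=0$.

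## V. CASCADE WITH SWITCHED WAVE PLATES: EXAMPLE 3

A useful null test should also give an appreciable signal when $\boldsymbol\tau\ne0$. We write $|\boldsymbol\tau|$ for the Euclidean norm and take $n\ge2$.

**Limits of fixed plates.** For a closed setting, Eq. (5) and the triangle inequality give

$$
R\le\big\langle|\mathbf r(\omega)-\mathbf a_{n+1}|^2\big\rangle .\tag{16}
$$

Let $\alpha$ be the smallest angle between the lines along $\mathbf a_1,\dots,\mathbf a_n$. The $2n$ spherical caps of angular radius $\alpha/2$ around the points $\pm\mathbf a_j$ do not overlap. Comparing areas gives $1-\cos(\alpha/2)\le1/n$, and hence $\sin^2(\alpha/2)\le2/n$.

Rotations by the same angle about two axes at angle $\alpha$ are conjugate by a rotation $O$ with $\|O-1\|=2\sin(\alpha/2)$. They thus differ in norm by at most $4\sin(\alpha/2)$. Give the two closest axes compensating delays $t$ and $\mp t$, and set the other delays to zero. Then Eq. (16) yields $R\le16\sin^2(\alpha/2)\le32/n$, however large $t$ is.

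The dip is also flat in most directions at the origin. Equation (10) gives

$$
\mathbf r(\omega)-\mathbf a_{n+1}=\omega\Big(\sum_j\tau_j\mathbf a_j\Big)\times\mathbf a_{n+1}+O(\omega^2|\boldsymbol\tau|^2).
$$

The linear term lies in a plane, so two linear conditions on $\boldsymbol\tau$ remove it. For $K<n/2$ closed settings, all $2K$ conditions hold along some direction. If $\langle\omega^4\rangle<\infty$, every one of these settings has $R=O(|\boldsymbol\tau|^4)$ along that direction.

**The switching scheme.** Use the input $|2002\rangle$. Draw $\theta_2,\dots,\theta_n$ independently and uniformly from $\{0,2\pi/3,4\pi/3\}$, and choose $\theta_1$ to close the setting. Write $\mathbb E$ for the average over plates, and let $\bar R=\mathbb E R$. Every setting is closed, so $\bar R(0)=0$. The idea of preventing coherent cancellations by random phases is borrowed from twirling [12].

Given $\omega'$, draw two independent frequencies $\omega_1,\omega_2$ from the conditional distribution of $\omega$. The mean squared distance of a random vector from a fixed point is at least its variance. Applying this to Eq. (5) at each $\omega'$ gives

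$$
R\ge\tfrac18\big\langle|\mathbf r(\omega_1)-\mathbf r(\omega_2)|^2\big\rangle .\tag{17}
$$

The right-hand side does not depend on $\theta_1$, so the closing step does not affect it.

The terms of Eq. (6) are orthogonal under $\mathbb E$. Indeed, two words with different $m_1$ have orthogonal vectors $\mathbf e_{m_1}$. If they differ at some $j\ge2$, then $\mathbb E\,e^{i(m_j-m_j')\theta_j}=0$. Therefore

$$
\mathbb E\,|\mathbf r(\omega_1)-\mathbf r(\omega_2)|^2=2\sum_{\mathbf m}w(\mathbf m)^2\big\{1-\cos[(\omega_1-\omega_2)\,\mathbf m\cdot\boldsymbol\tau]\big\}.\tag{18}
$$

Put $\Gamma(t)=\langle\cos[(\omega_1-\omega_2)t]\rangle$. There are constants $\sigma,\kappa>0$, depending only on the JSA, such that

$$
1-\Gamma(t)\ge\kappa\,\frac{\sigma^2t^2}{1+\sigma^2t^2}\qquad\text{for all }t.\tag{19}
$$

To see this, note that $\omega_1-\omega_2$ has a probability density. The continuous function $1-\Gamma$ is then positive for $t\ne0$ and tends to 1 at infinity. By Fatou's lemma, $\liminf_{t\to0}[1-\Gamma(t)]/t^2>0$. These facts give Eq. (19).

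For the Gaussian JSA of Ref. [2], the frequency sum and difference have standard deviations $\sigma_+$ and $\sigma_-$. The conditional variance of $\omega$ is $\sigma^2$, where

$$
\sigma^{-2}=\sigma_+^{-2}+\sigma_-^{-2}.\tag{20}
$$

Thus $\Gamma(t)=e^{-\sigma^2t^2}$, and Eq. (19) holds with $\kappa=1$. This covers anticorrelated, correlated and uncorrelated pairs.

The weights $w(\mathbf m)^2$ form a probability distribution, whose average we denote by $\mathbb E_w$. Read the word from right to left, starting at $m_{n+1}=0$:

- After a zero, the next entry is $+1$ or $-1$, each with probability $1/2$.
- After a nonzero entry, the next is $0$ with probability $1/2$, and $+1$ or $-1$ with probability $1/4$ each.

Each $m_j$ is therefore nonzero with probability at least $1/2$. Given the set of nonzero positions, the signs are independent and uniform.

Let $x=\sigma^2(\mathbf m\cdot\boldsymbol\tau)^2$ and $s^2=\sum_jm_j^2\tau_j^2\le|\boldsymbol\tau|^2$. Averaging first over the signs gives

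$$
\mathbb E_wx=\sigma^2\,\mathbb E_ws^2\ge\tfrac12\sigma^2|\boldsymbol\tau|^2,\qquad \mathbb E_wx^2\le3\sigma^4\,\mathbb E_ws^4\le3\sigma^2|\boldsymbol\tau|^2\,\mathbb E_wx .
$$

For $\boldsymbol\tau\ne0$, Eqs. (17)–(19) and the Cauchy-Schwarz inequality now give

$$
\bar R\ge\frac\kappa4\,\mathbb E_w\frac x{1+x}\ge\frac\kappa4\,\frac{(\mathbb E_wx)^2}{\mathbb E_wx+\mathbb E_wx^2}\ge\frac\kappa4\,\frac{\sigma^2|\boldsymbol\tau|^2/2}{1+3\sigma^2|\boldsymbol\tau|^2}.
$$

This proves part (i) of the next statement. Part (ii) is proved in the Appendix, and part (iii) was shown at the start of this section.

**Result 3.** *Let the JSA be symmetric and let $n\ge2$.*

*(i) The switching scheme satisfies $\bar R(0)=0$ and*

$$
\bar R(\boldsymbol\tau)\ \ge\ \frac\kappa8\,\frac{\sigma^2|\boldsymbol\tau|^2}{1+3\sigma^2|\boldsymbol\tau|^2}\qquad\text{for all }\boldsymbol\tau\in\mathbb R^n .\tag{21}
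$$

*The constants $\kappa$ and $\sigma$ do not depend on $n$. For a Gaussian JSA, $\kappa=1$ and $\sigma$ is given by Eq. (20).*

*(ii) There is a list of $O(n\log n)$ closed settings, independent of the JSA and of $\boldsymbol\tau$, whose average satisfies Eq. (21) with $\kappa/16$ in place of $\kappa/8$.*

*(iii) If $\langle\omega^4\rangle<\infty$, no average over fewer than $n/2$ closed settings satisfies a bound of the form (21) with $\kappa,\sigma>0$. Any single closed setting has $R\le32/n$ along a whole line through the origin.*

## VI. DISCUSSION

The exponential loss of visibility in Eq. (9) concerns one way of scanning the cascade. It does not limit the cascade as a null test. For a Gaussian source, the bound (21) approaches $1/24$ in every direction and for every $n$, while the minimum of the dip is exactly zero.

As an application, suppose that either $\boldsymbol\tau=0$ or $|\boldsymbol\tau|\ge\epsilon$, with $\sigma\epsilon\le1$. Send $L$ Gaussian pairs, each with a fresh setting. In the first case no coincidence occurs. In the second, Eq. (21) gives $\bar R\ge\sigma^2\epsilon^2/32$, so the probability of seeing no coincidence is at most $\exp(-L\sigma^2\epsilon^2/32)$. The number of pairs needed does not grow with $n$. If each stage also contains a calibrated compensating delay, the unique zero identifies all $n$ unknown delays.

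A nonzero pump linewidth is essential. Suppose that $\omega+\omega'=\omega_p$ exactly, and take an axis $\mathbf a_j\perp\mathbf b$. One can use $j=2$ for $|1,1\rangle$ and $j=1$ for $|2002\rangle$. The reflection $S_{\mathbf b}$ reverses rotations about this axis. By Eq. (5), every closed setting then has a second zero at $\tau_j=2\pi/\omega_p$, with the other delays zero. This agrees with $\sigma\to0$ in Eq. (20).

We have assumed lossless balanced BSs, exactly achromatic plates and phase-stable arms. Fluctuations of the delays degrade the effect of the plates [5], and we have not analyzed them. The constants in Result 3 are not optimized, and part (ii) is an existence statement with a large implied constant. The logarithmic gap between parts (ii) and (iii) remains open.

## VII. CONCLUSIONS

We have expressed the coincidence probability of the $n$-delay cascaded interferometer in closed form and classified its exclusive zero-coincidence points. For the input $|1,1\rangle$, they correspond to cycles of $n+1$ distinct lines in which neighbors are orthogonal. Such cycles exist for every $n$ except 3, which settles the conjecture of Ref. [5]. The input $|2002\rangle$ removes the exception. Switching the plates then gives an exclusive dip with a lower bound independent of $n$, using a number of settings that is optimal up to a factor of order $\log n$.

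## APPENDIX: REDUCTION TO $O(n\log n)$ PLATE SETTINGS

Let $\boldsymbol\rho(\boldsymbol\phi)$ be the right-hand side of Eq. (4). For $\boldsymbol\varphi,\boldsymbol\varphi'\in\mathbb R^n$, define

$$
X=|\boldsymbol\rho(\boldsymbol\varphi+\boldsymbol\theta)-\boldsymbol\rho(\boldsymbol\varphi'+\boldsymbol\theta)|^2\le4,\qquad\mu=\mathbb EX .
$$

The quantity $X$ does not depend on $\theta_1$. We show that a single list of $O(n\log n)$ choices of $(\theta_2,\dots,\theta_n)$ gives $X$ an average of at least $\mu/2$ for all $\boldsymbol\varphi,\boldsymbol\varphi'$. Closing each setting and putting $\boldsymbol\varphi=\omega_1\boldsymbol\tau$, $\boldsymbol\varphi'=\omega_2\boldsymbol\tau$ in Eq. (17) then proves Result 3(ii). The strategy, which combines a moment bound with truncation and uniform sampling, is in the spirit of the small-ball method [13].

Write $\delta_j=\varphi_j-\varphi_j'$, $\varepsilon_j=1-\cos\delta_j$, $\Lambda_j=\sum_{i\ge j}\varepsilon_i$ and $\Lambda=\Lambda_1$.

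**First moment.** Let $J=\{j:m_j\ne0\}$. The orthogonality used in Eq. (18), followed by an average over signs, gives

$$
\mu=2\Big(1-\mathbb E_w\prod_{j\in J}\cos\delta_j\Big).
$$

Form an independent random set $\Xi$ by including each $j$ independently with probability $\varepsilon_j/2$. Then $\cos\delta_j$ is the mean of a sign that equals $-1$ exactly when $j\in\Xi$. Hence $\mu=4\Pr(|J\cap\Xi|\text{ is odd})$.

Fix a nonempty $\Xi$ and let $j$ be its least element. If $j=n$, the intersection always has size one. Otherwise $m_{j+1}\ne0$ with probability at least $1/2$. Given this event and all the entries $m_{j+1},\dots,m_n$, the index $j$ belongs to $J$ with probability $1/2$. The intersection is therefore odd with probability at least $1/4$. It follows that

$$
\mu\ge\Pr(\Xi\ne\emptyset)\ge1-e^{-\Lambda/2}\ge\frac{\Lambda}{2+\Lambda}.\tag{A1}
$$

**Second moment.** Let $\boldsymbol\rho_{n+1}=\mathbf e_z$ and $\boldsymbol\rho_j=Z(\varphi_j+\theta_j)h\boldsymbol\rho_{j+1}$, and define $\boldsymbol\rho_j'$ in the same way from $\boldsymbol\varphi'$. Put $X_j=|\boldsymbol\rho_j-\boldsymbol\rho_j'|^2$, so that $X_1=X$ and $X_{n+1}=0$. With $\mathbf y=h\boldsymbol\rho_{j+1}$ and $\mathbf y'=h\boldsymbol\rho'_{j+1}$,

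$$
X_j=|Z(\delta_j)\mathbf y-\mathbf y'|^2=X_{j+1}+P_j+Q_j,
$$

$$
P_j=2\varepsilon_j(y_xy_x'+y_yy_y'),\qquad Q_j=-2\sin\delta_j\;\mathbf e_x\cdot(\boldsymbol\rho_{j+1}\times\boldsymbol\rho_{j+1}').
$$

We have $|P_j|\le2\varepsilon_j$. Since $\sin^2\delta_j\le2\varepsilon_j$ and $|\boldsymbol\rho_{j+1}\times\boldsymbol\rho'_{j+1}|^2\le X_{j+1}$, we also have $Q_j^2\le8\varepsilon_jX_{j+1}$.

For $j<n$, varying $\theta_{j+1}$ rotates the cross product about $\mathbf e_z$ and leaves $X_{j+1}$ unchanged. Hence $\mathbb EQ_j=\mathbb E(X_{j+1}Q_j)=0$. The same holds for $j=n$, because $Q_n=0$. Downward induction gives $\mathbb EX_j\le2\Lambda_j$. Using $(P_j+Q_j)^2\le2P_j^2+2Q_j^2$, we then find

$$
\mathbb EX_j^2-\mathbb EX_{j+1}^2\le20\,\varepsilon_j\,\mathbb EX_{j+1}+8\varepsilon_j^2\le20\,(\Lambda_j^2-\Lambda_{j+1}^2).
$$

Thus $\mathbb EX^2\le20\Lambda^2$. If $\Lambda\le1$, Eq. (A1) gives $\Lambda\le3\mu$. If $\Lambda>1$, it gives $\mu\ge1/3$, so $\mathbb EX^2\le4\mu\le12\mu^2$. In both cases

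$$
\mathbb EX^2\le180\,\mu^2 .\tag{A2}
$$

The case $\mu=0$ is trivial, so assume $\mu>0$. The inequality $\min(X,u)\ge X-X^2/(4u)$ with $u=180\mu$ yields

$$
\mathbb E\min(X,180\mu)\ge\tfrac34\mu .\tag{A3}
$$

**Sampling.** We use two published results.

(a) For $l\ge p$, any $l$ real polynomials of degree at most $d$ in $p$ variables take at most $(8edl/p)^p$ sign patterns [14,15].

(b) Suppose that a family of events cuts out at most $\Pi(l)$ subsets of any $l$ points. Draw $K\ge2/\eta^2$ independent samples. The probability that some event has an empirical frequency differing from its probability by more than $\eta$ is at most $4\,\Pi(2K)e^{-\eta^2K/8}$ [16].

Consider the events $\{X>t\}$, indexed by $(\boldsymbol\varphi,\boldsymbol\varphi',t)$. For a fixed setting, $X-t=2-2\boldsymbol\rho_1\cdot\boldsymbol\rho_1'-t$ is a polynomial of degree at most $2n$ in the $4n+1$ variables $\cos\varphi_j,\sin\varphi_j,\cos\varphi_j',\sin\varphi_j'$ and $t$. By (a), $\Pi(l)\le(4el)^{4n+1}$ for $l\ge4n+1$.

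Take $\eta=1/720$ and $K=\lceil c_0n\ln n\rceil$, where $c_0$ is a sufficiently large absolute constant. The bound in (b) is then less than one. Hence some list of $K$ settings reproduces every probability $\Pr(X>t)$ to within $\eta$.

Integrating over $0\le t\le180\mu$ and using Eq. (A3), the average of $X$ over this list is at least

$$
\tfrac34\mu-180\,\eta\,\mu=\tfrac12\mu .
$$

This holds for all $\boldsymbol\varphi,\boldsymbol\varphi'$ simultaneously, which completes the proof. ∎
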